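# A short proof of local decay for Schrödinger equations with quasi-periodic potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Soffer and Wu proved an integrated local decay estimate for the scattering states of $-\Delta+V(x,t)$ in dimension $n\ge 8$, where $V$ is localized in space, quasi-periodic in time, and of arbitrary size. We give a short, self-contained proof. Its only analytic input is the dispersive estimate for the free flow, and asymptotic completeness is proved along the way. The same proof covers $n\ge7$, all weights $\langle x\rangle^{-\eta}$ with $\eta>1$, and almost periodic potentials.

## 1. Introduction

Let $U(t,s)$ be the propagator of $i\partial_tu=(-\Delta+V(x,t))u$ on $L^2=L^2(\mathbb R^n)$, where $V$ is real and
$$|V(x,t)|\le M\langle x\rangle^{-\sigma}.\tag{1}$$
Write $S(t)=e^{it\Delta}$. The symbol $\|\cdot\|$ denotes the $L^2$ norm or the operator norm, and $L^pL^2=L^p((0,\infty);L^2)$.

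A vector $f$ is a *scattering state* at time $t_0$ if, for some $f_+\in L^2$,
$$\|U(t_0+t,t_0)f-S(t)f_+\|\to0\qquad(t\to+\infty).$$
Let $P_c(t_0)$ be the orthogonal projection onto the scattering states, and let $P_b(t_0)=1-P_c(t_0)$. Soffer and Wu express $P_c(t_0)$ as a limit of phase-space cutoffs; we verify that formula in §7.1. *Local decay* is the estimate
$$\big\|\langle x\rangle^{-\eta}U(t_0+t,t_0)P_c(t_0)f\big\|_{L^pL^2}\le C\|f\|\qquad(f\in L^2,\ t_0\in\mathbb R).\tag{2}$$

### Previous results

Decay estimates for small time-dependent potentials were proved by Rodnianski and Schlag [RS]. Large time-periodic potentials were treated by Galtbayar, Jensen and Yajima [GJY] and by Goldberg [G]. For large quasi-periodic potentials, the best result known to me is the following.

**Theorem** (Soffer–Wu [SW, Theorem 1.1]). *Let $V$ satisfy (1) with $\sigma>6$, and let $V$ be a finite sum of time-periodic potentials, each continuous in $t$ in the $L^\infty_x$ norm. If $n\ge8$, then (2) holds for all $\eta>3/2$ and $2\le p<\infty$.*

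For $n\ge5$ they also obtain (2) with $p=2$, and Strichartz estimates [SW, Theorems 1.2 and 1.4], provided that for some $\delta>3/2$ or some $\epsilon>0$
$$\sup_t\|P_b(t)\langle x\rangle^{\delta}\|<\infty\quad\text{or}\quad\sup_t\|P_b(t)|\nabla|^{-1/2}\langle x\rangle^{1/2+\epsilon}\|<\infty.\tag{3}$$

Their proof uses incoming and outgoing projections, propagation estimates from Mourre theory, the channel wave operators of [SW2], and a Floquet-theoretic result of Jauslin and Lebowitz [JL]. It also needs weighted bounds on $P_b$ and an iteration that trades powers of $|\nabla|$ at low frequency. Wu, Zhang and Zhou [WZZ] recently adapted this scheme to the bi-Laplacian. I know of no other proof.

### What is new

The main contribution is a proof that uses none of those tools. It also gives a stronger statement.

Put $V^s=V(\cdot,\cdot+s)$. Call $V$ *almost periodic* if $\{V^s:s\in\mathbb R\}$ is a precompact subset of $C_b(\mathbb R;L^\infty)$ with the supremum norm. The potentials of Soffer and Wu are almost periodic, since their translates lie in a continuous image of a torus.

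**Standing assumption.** $n\ge5$, and $V$ is real, almost periodic, and satisfies (1) with $\sigma>4$.

**Theorem 1.** *If $n\ge7$ and $\sigma>6$, then (2) holds for all $\eta>1$ and $2\le p<\infty$. More generally, (2) holds whenever $\eta>1$, $2\le p<\infty$ and $p\,(\min\{n,\sigma\}-4)>4$.*

This contains the Soffer–Wu theorem. The proof also yields their conditional results, and it identifies the exact condition that can replace (3).

**Theorem 2.**

(a) *Let $2\le p<\infty$. Then (2) holds for every $\eta>1$ if and only if*
$$\|P_b(t_0+t)S(t)f\|_{L^pL^2}\le C\|f\|\qquad(f\in L^2,\ t_0\in\mathbb R).\tag{4}$$

(b) *Assume either (3), or that $n\ge7$ and $\sigma>6$. Then (2) holds for $p=2$ and all $\eta>1$, and*
$$\|U(t,0)P_c(0)f\|_{L^q(\mathbb R;L^\rho)}\le C\|f\|\qquad\Big(2\le q\le\infty,\ \ \frac2q+\frac n\rho=\frac n2\Big).$$

Some restriction on $n$ is natural. A zero eigenvalue of a static potential can slow the local decay rate to $t^{2-n/2}$ [J], which is not square integrable when $n=5$. We do not decide whether (4) always holds for $n=6$, $p=2$. Nor do we treat the separate statement [SW, Theorem 1.3] on static potentials in $\mathbb R^3$.

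### The idea

There are three steps.

1. If $\Omega_\pm$ are the wave operators, then $(\Omega_+-1)(\Omega_--1)^*$ is compact. Together with the recurrence of $V$, this gives asymptotic completeness and the continuity of $P_b$ in the potential.
2. Consequently, localized data, once projected onto the scattering states, are uniformly locally small after a long time $T$. No rate is needed.
3. Write Duhamel's formula at time $t$, project it, and evolve it for a further time $T$. The resulting convolution kernel has small $L^1$ norm, so the Duhamel term can be absorbed.

Several ingredients are borrowed. The wave operators are constructed by Cook's method [C]. Step 1 is a linear form of the double Duhamel trick, which Tao [T] used to obtain compactness for NLS in dimensions $n\ge5$. From [SW] we keep the ideas of using both wave operators, of exploiting compactness of the set of phases, and of deducing continuity of $P_b$ from constancy of its rank. Gaining smallness from a long fixed time is a familiar device; compare [RSS]. For periodic potentials, a discrete-time analogue of (4) appears in [G].

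## 2. Preliminaries

### The free flow

The unitary operator $S(t)$, $t\neq0$, has a kernel of modulus $(4\pi|t|)^{-n/2}$. By interpolation and Hölder's inequality,
$$\|\phi S(t)\psi\|\le|t|^{-n/q}\|\phi\|_{L^q}\|\psi\|_{L^q}\qquad(2\le q\le\infty)$$
for multiplication operators $\phi,\psi$. Taking $q=n/b$ for $|t|\ge1$ gives
$$\|\langle x\rangle^{-s}S(t)\langle x\rangle^{-s}\|\lesssim\langle t\rangle^{-b}\qquad(0<b<\min\{s,n/2\}).\tag{5}$$
The operator in (5) is compact for $t\ne0$. Indeed, truncating the weights gives Hilbert–Schmidt operators, and these converge in norm by the $L^q$ bound. By density, (5) also shows that $S(t)\to0$ weakly as $|t|\to\infty$.

We use the usual $TT^*$ argument. Let $A(t)$ and $A(t)^*$ be strongly continuous, and let $2\le p<\infty$. Then
$$\|A(t)A(s)^*\|\le k(t-s)\quad\Longrightarrow\quad\|A(t)f\|_{L^pL^2}\le\|k\|_{L^{p/2}}^{1/2}\|f\|.\tag{6}$$
This follows by duality, since Young's inequality gives
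$$\Big\|\int A(t)^*F(t)\,dt\Big\|^2\le\iint k(t-s)\|F(t)\|\,\|F(s)\|\,ds\,dt\le\|k\|_{L^{p/2}}\|F\|_{L^{p'}L^2}^2.$$
In particular, by (5),
$$\|\langle x\rangle^{-\eta}S(t)f\|_{L^pL^2}\lesssim\|f\|\qquad(\eta>1,\ 2\le p<\infty).\tag{7}$$

### The hull

Let $\mathcal H$ be the closure of $\{V^s\}$ in $C_b(\mathbb R;L^\infty)$. It is compact and invariant under translation. Moreover, *the translates of every $W\in\mathcal H$ are dense in $\mathcal H$*: translations are isometries, so $V^{s_k}\to W$ implies $W^{-s_k}\to V$.

Fix $\beta$ with $2<\beta<\frac12\min\{n,\sigma\}$, and put $w=\langle x\rangle^{-\sigma/2}\le1$. Then
$$|W|\le Mw^2\quad(W\in\mathcal H),\qquad\|wS(t)w\|\lesssim\langle t\rangle^{-\beta}.\tag{8}$$
All constants below are independent of $W\in\mathcal H$.

Let $U_W(t)$ be the unitary propagator from time $0$ to time $t$ for the potential $W$. Thus $U(t_0+t,t_0)=U_{V^{t_0}}(t)$ and $U_W(t+s)=U_{W^s}(t)U_W(s)$. Duhamel's formula and its adjoint give
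$$U_W(t)=S(t)-i\int_0^tS(t-r)W(r)U_W(r)\,dr,\tag{9}$$
$$U_W(t)^*S(t)=1+i\int_0^tU_W(r)^*W(r)S(r)\,dr.\tag{10}$$
Operator integrals are taken in the strong sense. For fixed $t$, both $U_W(t)$ and $W(t)/w$ are norm continuous in $W$, because
$$\|U_W(t)-U_{W'}(t)\|\le|t|\,\|W-W'\|_\infty,\qquad |W-W'|^2/w^2\le2M|W-W'|.$$

Let $\mathcal K$ be the set of norm continuous maps from $\mathcal H$ to the compact operators on $L^2$. It is closed under adjoints. If $A\in\mathcal K$, then
$$W_k\to W,\quad f_k\rightharpoonup f\quad\Longrightarrow\quad A(W_k)f_k\to A(W)f\ \text{ in norm}.\tag{11}$$
A strong integral $\int A_r\,dr$ of elements of $\mathcal K$ lies in $\mathcal K$ if $\|A_r(W)\|\le k(r)$ with $k\in L^1$. Both continuity and compactness follow from dominated convergence; for compactness, apply the integral to a weakly null sequence.

## 3. Wave operators

By (8) and (10), the strong limits
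$$\Omega_\pm(W)=\lim_{t\to\pm\infty}U_W(t)^*S(t)$$
exist on the dense set $wL^2$, hence on all of $L^2$. They are isometries. By definition, $P_c(t_0)$ is the projection onto $\operatorname{Ran}\Omega_+(V^{t_0})$. The composition law for $U_W$ gives $\Omega_\pm(W^t)=U_W(t)\Omega_\pm(W)S(-t)$, that is,
$$\Omega_\pm(W^t)^*U_W(t)=S(t)\Omega_\pm(W)^*.\tag{12}$$
Put
$$D_\pm(W)=\Omega_\pm(W)-1,\qquad K(W)=D_+(W)D_-(W)^*.$$

**Lemma 3.** *The families $D_\pm w$ and $K$ belong to $\mathcal K$. For $\tau\ge0$ and $W,W'\in\mathcal H$,*
$$\|D_\pm(W)S(\pm\tau)w\|\lesssim\langle\tau\rangle^{1-\beta},\qquad\|D_+(W)S(\tau)D_-(W')^*\|\lesssim\langle\tau\rangle^{2-\beta}.\tag{13}$$

*Proof.* By (10),
$$D_\pm(W)S(\pm\tau)w=i\int_0^{\pm\infty}U_W(r)^*\,\frac{W(r)}w\,\big[wS(r\pm\tau)w\big]\,dr.$$
For $r\neq0$ the integrand lies in $\mathcal K$ and has norm $O(\langle|r|+\tau\rangle^{-\beta})$. This proves the first bound and shows that $D_\pm S(\pm\tau)w\in\mathcal K$.

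By (10) again,
$$D_+(W)S(\tau)D_-(W')^*=i\int_0^\infty U_W(r)^*\,\frac{W(r)}w\,\big[D_-(W')S(-r-\tau)w\big]^*\,dr.$$
The integrand is $O(\langle r+\tau\rangle^{1-\beta})$ by the first bound. Since $\beta>2$, the second bound follows. When $W'=W$ and $\tau=0$ the integrand lies in $\mathcal K$, so $K\in\mathcal K$. ∎

In particular, $\Omega_\pm(W)g$ is continuous in $W$ for $g\in wL^2$, hence for all $g\in L^2$. Therefore
$$W_k\to W,\quad f_k\rightharpoonup f\quad\Longrightarrow\quad\Omega_\pm(W_k)^*f_k\rightharpoonup\Omega_\pm(W)^*f.\tag{14}$$

## 4. Bound states

Define the space of states that radiate in neither time direction:
$$\mathcal B_W=\ker\Omega_+(W)^*\cap\ker\Omega_-(W)^*.$$
Let $Q_W$ be the orthogonal projection onto $\mathcal B_W$, and let $P_W=1-Q_W$. By (12), $U_W(t)\mathcal B_W=\mathcal B_{W^t}$, so
$$Q_{W^t}U_W(t)=U_W(t)Q_W.\tag{15}$$

**Lemma 4.** *The family $Q_W$ belongs to $\mathcal K$, and*
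$$\operatorname{Ran}\Omega_+(W)=\operatorname{Ran}\Omega_-(W)=\mathcal B_W^\perp.$$
*In particular, $P_c(t_0)=P_{V^{t_0}}$ and $P_b(t_0)=Q_{V^{t_0}}$.*

*Proof.* **Step 1: compactness.** If $f\in\mathcal B_W$, then $D_\pm(W)^*f=-f$, so
$$\|f\|^2=\langle f,K(W)f\rangle.$$
Suppose that $W_k\to W$, $f_k\in\mathcal B_{W_k}$ and $f_k\rightharpoonup f$. Then $f\in\mathcal B_W$ by (14). The displayed identity and (11) give $\|f_k\|\to\|f\|$, so $f_k\to f$ in norm. Taking $W_k=W$ shows that the unit ball of $\mathcal B_W$ is compact. Hence $\dim\mathcal B_W<\infty$.

**Step 2: continuity.** By Step 1, if $W_k\to W$, then orthonormal $d$-tuples in $\mathcal B_{W_k}$ converge, along a subsequence, to an orthonormal $d$-tuple in $\mathcal B_W$.

Given $W,W'\in\mathcal H$, take the $W_k$ to be translates of $W'$ converging to $W$. By (15) we get $\dim\mathcal B_{W'}\le\dim\mathcal B_W$. By symmetry, the dimension is constant on $\mathcal H$. So for any sequence $W_k\to W$, orthonormal bases of $\mathcal B_{W_k}$ converge along a subsequence to an orthonormal basis of $\mathcal B_W$. Thus $Q_W$ is norm continuous in $W$.

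**Step 3: completeness.** Clearly $\operatorname{Ran}\Omega_\pm(W)\subset\mathcal B_W^\perp$. Conversely, let $f\perp\mathcal B_W$ and put $f_\pm=\Omega_\pm(W)^*f$. Choose $t_k\to+\infty$ such that $W^{t_k}$ converges to some $Z$, and $v_k=U_W(t_k)f$ converges weakly to some $v$.

By (15) and Step 2, $Q_Zv=0$. By (12) and (14), $\Omega_\pm(Z)^*v$ is the weak limit of $S(t_k)f_\pm$, which is zero for both signs. So $v\in\mathcal B_Z$, and therefore $v=0$.

The vectors $g_k=S(-t_k)v_k$ have norm $\|f\|$ and converge weakly to $f_+$, by the definition of $\Omega_+$. By (12), $D_\pm(W^{t_k})^*v_k=S(t_k)(f_\pm-g_k)$. Now (11) gives
$$0=\lim_k\langle v_k,K(W^{t_k})v_k\rangle=\lim_k\langle f_+-g_k,\,f_--g_k\rangle=\|f\|^2-\|f_+\|^2.$$
Since $\Omega_+(W)$ is an isometry, this means that $f\in\operatorname{Ran}\Omega_+(W)$. The same argument with $t_k\to-\infty$ gives $f\in\operatorname{Ran}\Omega_-(W)$. ∎

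The definition of $\mathcal B_W$ gives $Q_W=-Q_WD_\pm(W)=-D_\pm(W)^*Q_W$. Hence (13) implies, for all $\tau\in\mathbb R$,
$$\|Q_WS(\tau)w\|\lesssim\langle\tau\rangle^{1-\beta},\qquad\|Q_WS(\tau)Q_{W'}\|\lesssim\langle\tau\rangle^{2-\beta}.\tag{16}$$
For $\tau<0$, the second bound is obtained by taking adjoints.

## 5. A small kernel

For $T\ge0$, write $U_W(T)P_W=-U_W(T)Q_W+S(T)+\big(U_W(T)-S(T)\big)$. Estimating the last term by (10), we get
$$\|wU_W(T)P_Wg\|\le\|Q_Wg\|+\|wS(T)g\|+M\int_0^T\|wS(r)g\|\,dr.\tag{17}$$
Define
$$m_T(\tau)=\sup_{W\in\mathcal H}\|wU_W(T)P_WS(\tau)w\|\qquad(\tau\ge0).$$
This function is lower semicontinuous in $\tau$, hence measurable.

**Lemma 5.** $\displaystyle\int_0^\infty m_T(\tau)\,d\tau\to0$ *as $T\to\infty$.*

*Proof.* By (17), (16) and (8), $m_T(\tau)\lesssim\langle\tau\rangle^{1-\beta}$ uniformly in $T$. This bound is integrable, so it suffices to show that $m_T(\tau)\to0$ for each fixed $\tau$.

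Take any $T_k\to\infty$, $W_k\in\mathcal H$ and unit vectors $f_k$, and put
$$Z_k=W_k^{T_k},\qquad v_k=U_{W_k}(T_k)P_{W_k}S(\tau)wf_k.$$
We must show that $wv_k\to0$ along a subsequence. We may assume that $Z_k\to Z$ and $v_k\rightharpoonup v$.

By (12) and the identity $\Omega_-(W)^*P_W=\Omega_-(W)^*$,
$$w\,\Omega_-(Z_k)^*v_k=wS(T_k)\big(1+D_-(W_k)^*\big)S(\tau)wf_k.$$
Thus (8) and (13) give
$$\|w\,\Omega_-(Z_k)^*v_k\|\le\|wS(T_k+\tau)w\|+\|D_-(W_k)S(-T_k)w\|\to0.\tag{18}$$
By (14) and the injectivity of $w$, we get $\Omega_-(Z)^*v=0$. Lemma 4 then gives $v\in\mathcal B_Z$. On the other hand, $Q_{Z_k}v_k=0$ by (15), so $Q_Zv=0$. Hence $v=0$.

Finally,
$$wv_k=w\,\Omega_-(Z_k)^*v_k-\big(D_-(Z_k)w\big)^*v_k.$$
The first term tends to zero by (18). The second tends to zero by Lemma 3 and (11). ∎

## 6. Proof of Theorem 1

**Step 1: condition (4) holds.** Let $W=V^{t_0}$ and $A(t)=Q_{W^t}S(t)=P_b(t_0+t)S(t)$. By (16),
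$$\|A(t)A(s)^*\|\lesssim\langle t-s\rangle^{2-\beta}.$$
The hypothesis $p(\min\{n,\sigma\}-4)>4$ allows us to choose $\beta$ with $p(\beta-2)>2$. Then $\langle t\rangle^{2-\beta}\in L^{p/2}$, and (6) gives (4).

The remaining steps use only (4) and the standing assumption.

**Step 2: absorption.** By Lemma 5, fix $T$ such that $M\int_0^\infty m_T\le\frac12$. We may assume that $f=P_Wf$. Put
$$u(t)=U_W(t)f,\qquad h(t)=\|wu(t)\|\le\|f\|.$$
By (15), $u(t+T)=U_{W^t}(T)P_{W^t}u(t)$. Insert Duhamel's formula (9) for $u(t)$ on the right, and use $\|w^{-1}W(r)u(r)\|\le Mh(r)$. For $t\ge0$ this gives
$$h(t+T)\le a(t)+M\int_0^tm_T(t-r)\,h(r)\,dr,\qquad a(t)=\|wU_{W^t}(T)P_{W^t}S(t)f\|.$$
By (17) with $g=S(t)f$, followed by (4) and (7),
$$\|a\|_{L^p(0,\infty)}\le\|Q_{W^t}S(t)f\|_{L^pL^2}+(1+MT)\|wS(t)f\|_{L^pL^2}\lesssim\|f\|.$$
Young's inequality now gives, for every $R<\infty$,
$$\|h\|_{L^p(0,R)}\le T^{1/p}\|f\|+\|h(\cdot+T)\|_{L^p(0,R)}\le C\|f\|+\tfrac12\|h\|_{L^p(0,R)}.$$
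The last term is finite, so it can be absorbed. Letting $R\to\infty$, we obtain $\|h\|_{L^p(0,\infty)}\le2C\|f\|$. This is (2) for $\eta\ge\sigma/2$.

**Step 3: the weight.** Let $1<\eta<\sigma/2$, and choose $b$ with $1<b<\min\{\eta,n/2\}$. Since $w\le\langle x\rangle^{-\eta}$, (9) and (5) give
$$\|\langle x\rangle^{-\eta}u(t)\|\le\|\langle x\rangle^{-\eta}S(t)f\|+C\int_0^t\langle t-r\rangle^{-b}h(r)\,dr.$$
Estimate (2) follows from (7), Step 2 and Young's inequality. No constant depends on $t_0$. ∎

## 7. Complements

### 7.1. The phase-space formula for $P_c$

Let $\chi$ be a bounded function on $[0,\infty)$ that equals $1$ near $0$ and vanishes on $(1,\infty)$. For $0<\alpha<1$ put $\chi_t=\chi(|x|/t^\alpha)$, so that
$$\chi\big(|x+2it\nabla|/t^\alpha\big)=S(t)\chi_tS(-t).$$
In [SW], $P_c(t_0)$ is given as the strong limit, as $t\to+\infty$, of
$$E_t=U_W(t)^*S(t)\,\chi_t\,S(-t)U_W(t),\qquad W=V^{t_0}.$$
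We check that this limit is $P_W$.

If $f\in\operatorname{Ran}P_W=\operatorname{Ran}\Omega_+(W)$, then $S(-t)U_W(t)f$ converges in norm. Since $\chi_t\to1$ strongly, $E_tf\to f$.

If $f\in\mathcal B_W$, then the orbit $\{U_W(t)f\}$ is precompact, by (15) and Step 1 of Lemma 4. For $g\in L^1\cap L^2$,
$$\|\chi_tS(-t)g\|\lesssim t^{(\alpha-1)n/2}\|g\|_{L^1}.$$
So the uniformly bounded operators $\chi_tS(-t)$ tend to zero strongly, hence uniformly on precompact sets. Thus $E_tf\to0$.

### 7.2. Proof of Theorem 2

(a) Steps 2 and 3 of §6 show that (4) implies (2).

Conversely, let $W=V^{t_0}$ and $u(t)=U_W(t)\Omega_+(W)f$. Then $Q_{W^t}u(t)=0$, and $S(-t)u(t)\to f$ as $t\to+\infty$. By (9),
$$S(t)f=u(t)-i\lim_{R\to\infty}\int_t^RS(t-r)W(r)u(r)\,dr.$$
Applying $Q_{W^t}$ and using (16), we get
$$\|Q_{W^t}S(t)f\|\lesssim\int_t^\infty\langle t-r\rangle^{1-\beta}\|wu(r)\|\,dr.$$
Now (4) follows from Young's inequality and (2) with $\eta=\sigma/2$.

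(b) Only this part uses outside results. They are two standard estimates for the free equation in dimension $n\ge3$.

* Local smoothing [BK]: $\|\langle x\rangle^{-1/2-\epsilon}|\nabla|^{1/2}S(t)f\|_{L^2(\mathbb R;L^2)}\lesssim\|f\|$ for $\epsilon>0$.
* Strichartz estimates [KT]: if $i\partial_tu+\Delta u=F$ and $(q,\rho)$ is as in Theorem 2, then $\|u\|_{L^q(\mathbb R;L^\rho)}\lesssim\|u(0)\|+\|F\|_{L^2(\mathbb R;L^{2n/(n+2)})}$.

The first alternative in (3) implies (4) with $p=2$ by (7). The second implies it by local smoothing. So, by part (a) or by Theorem 1, (2) holds with $p=2$ for all $\eta>1$.

The same bound holds for negative times. Indeed, let $J$ be complex conjugation and let $\check W(t)=W(-t)$. Then $U_{\check W}(t)=JU_W(-t)J$ and $\Omega_\pm(\check W)=J\Omega_\mp(W)J$. Hence $Q_{\check W}=JQ_WJ$, and $\check V$ satisfies the same hypotheses as $V$.

Finally, let $u(t)=U(t,0)P_c(0)f$. Since $w\in L^n$, Hölder's inequality gives
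$$\|Vu\|_{L^2(\mathbb R;L^{2n/(n+2)})}\le M\|w\|_{L^n}\|wu\|_{L^2(\mathbb R;L^2)}\lesssim\|f\|.$$
The free Strichartz estimate with $F=Vu$ completes the proof. ∎

## References

[BK] M. Ben-Artzi and S. Klainerman, *Decay and regularity for the Schrödinger equation*, J. Anal. Math. 58 (1992), 25–37.

[C] J. M. Cook, *Convergence to the Møller wave-matrix*, J. Math. and Phys. 36 (1957), 82–87.

[G] M. Goldberg, *Strichartz estimates for the Schrödinger equation with time-periodic $L^{n/2}$ potentials*, J. Funct. Anal. 256 (2009), 718–746; arXiv:0708.1547.

[GJY] A. Galtbayar, A. Jensen and K. Yajima, *Local time-decay of solutions to Schrödinger equations with time-periodic potentials*, J. Stat. Phys. 116 (2004), 231–282.

[J] A. Jensen, *Spectral properties of Schrödinger operators and time-decay of the wave functions. Results in $L^2(\mathbb R^m)$, $m\ge5$*, Duke Math. J. 47 (1980), 57–80.

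[JL] H. R. Jauslin and J. L. Lebowitz, *Spectral and stability aspects of quantum chaos*, Chaos 1 (1991), 114–121.

[KT] M. Keel and T. Tao, *Endpoint Strichartz estimates*, Amer. J. Math. 120 (1998), 955–980.

[RS] I. Rodnianski and W. Schlag, *Time decay for solutions of Schrödinger equations with rough and time-dependent potentials*, Invent. Math. 155 (2004), 451–513.

[RSS] I. Rodnianski, W. Schlag and A. Soffer, *Dispersive analysis of charge transfer models*, Comm. Pure Appl. Math. 58 (2005), 149–216.

[SW] A. Soffer and X. Wu, *Local decay estimates*, arXiv:2211.00500.

[SW2] A. Soffer and X. Wu, *On the large time asymptotics of Schrödinger type equations with general data*, preprint (2022).

[T] T. Tao, *A (concentration-)compact attractor for high-dimensional non-linear Schrödinger equations*, Dyn. Partial Differ. Equ. 4 (2007), 1–53; arXiv:math/0611402.

[WZZ] J. Wu, T. Zhang and R. Zhou, *Local decay estimates for the bi-Laplacian nonautonomous Schrödinger equation*, arXiv:2603.25553.
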